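\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\G}{\Gamma}
\newcommand{\DL}{\mathrm{D}_{\mathrm{L}}}
\newcommand{\dl}{\mathrm{d}_{\mathrm{L}}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
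\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hd}{\mathbb{H}^{d}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sparse exceptions in the length spectrum]
{On sparse exceptional sets in the length spectrum of hyperbolic manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer proved that two even dimensional hyperbolic manifolds of finite volume with neat cusps have the same length spectrum if their length spectra agree with finitely many exceptions. We allow infinitely many exceptions. In every even dimension it is enough that the number of exceptions of length at most $T$ grows subexponentially. For surfaces it is enough that this number is $O(e^{cT})$ with $c<1/2$, and the constant $1/2$ is best possible. The threshold $1/2$ also holds in all even dimensions when the exceptional lengths span a finite dimensional space over $\bbQ$.
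\end{abstract}

\maketitle

\section*{Introduction}
The lengths of the primitive closed geodesics on a hyperbolic manifold, counted with multiplicity, form its length spectrum. For surfaces this is equivalent to spectral data of the Laplacian, by results of Huber \cite{Huber59} in the compact case and of M\"uller \cite{Muller92} in the finite area case. This duality makes the length spectrum rigid, and one can ask how much of it may be omitted before the rest no longer determines it. Bhagwat and Rajan \cite{BR11} showed that for compact manifolds of even dimension any finite part may be omitted. We are concerned here with infinite parts, for manifolds with cusps.

Let $X_\G=\G\bs\Hd$ with $\G<\SO_0(d,1)$ a torsion free lattice, and let $\m_\G(\ell)$ be the number of oriented primitive closed geodesics of length $\ell$ on $X_\G$. Given two such lattices, put $\Delta\m(\ell)=\m_{\G_1}(\ell)-\m_{\G_2}(\ell)$, and call $\ell$ \emph{exceptional} if $\Delta\m(\ell)\neq0$. Following Kelmer, we measure the exceptional set by
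\[
\DL(\G_1,\G_2;T)=\sum_{\ell\leq T}|\Delta\m(\ell)|
\]
and
\[
\dl(\G_1,\G_2)=\limsup_{T\to\infty}\frac{\log(1+\DL(\G_1,\G_2;T))}{T}.
\]

For compact manifolds of even dimension, Kelmer \cite{Kelmer14} proved that the length spectra coincide as soon as $\dl(\G_1,\G_2)<\frac12$. In \cite{Kelmer15} he considered finite volume manifolds with \emph{neat cusps}, meaning that the stabilizer in $\G$ of each cusp is unipotent (for $d=2$ this always holds). In even dimensions he showed that the length spectra coincide if the exceptional set is finite. For infinite exceptional sets he obtained weaker conclusions: the volumes and the discrete Laplace spectra agree if $\dl(\G_1,\G_2)<\frac{d-1}{2}$, and for $d=2,3$ the numbers of cusps agree if $\dl(\G_1,\G_2)<\frac14$. The length spectrum itself was not recovered, because the poles of the Eisenstein series give the Selberg Zeta functions zeroes far from the critical line. To our knowledge this has remained open for infinite exceptional sets of any growth rate, even for surfaces.

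Our first result treats infinite exceptional sets in all even dimensions. Each of its two parts contains \cite[Theorem 1]{Kelmer15}.

\begin{thm}\label{t:1}
Let $X_{\G_1},X_{\G_2}$ be finite volume hyperbolic manifolds of even dimension $d$ with neat cusps. Each of the following conditions implies that $\m_{\G_1}(\ell)=\m_{\G_2}(\ell)$ for all $\ell$.
\begin{enumerate}
\item $\dl(\G_1,\G_2)=0$.
\item $\dl(\G_1,\G_2)<\frac12$, and the exceptional lengths span a finite dimensional vector space over $\bbQ$.
\end{enumerate}
\end{thm}

For $d\geq4$ there are only finitely many hyperbolic $d$-manifolds of bounded volume \cite{Wang72}. Together with Kelmer's result on volumes, the first part therefore gives a positive, though ineffective, threshold.

\begin{cor*}
For every even $d\geq4$ and every $V>0$ there is $\delta>0$ such that two manifolds as in Theorem \ref{t:1}, one of which has volume at most $V$, have the same length spectrum whenever $\dl(\G_1,\G_2)<\delta$.
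\end{cor*}

For surfaces we find the exact threshold, with no further hypothesis.

\begin{thm}\label{t:2}
Let $X_{\G_1},X_{\G_2}$ be hyperbolic surfaces of finite area. If $\dl(\G_1,\G_2)<\frac12$, then $\m_{\G_1}(\ell)=\m_{\G_2}(\ell)$ for all $\ell$. On the other hand, there are two non-compact such surfaces with $\dl(\G_1,\G_2)=\frac12$.
\end{thm}

In particular, for $d=2$ the constant $\frac14$ in Kelmer's result on the number of cusps can be replaced by $\frac12$.

As in \cite{BR11,Kelmer15}, we study the quotient $F$ of the two Ruelle Zeta functions. When $\dl(\G_1,\G_2)<\frac12$ it has only $O(\log T)$ zeroes and poles in a window of unit size at height $T$, and we exclude these by arithmetic arguments. For the first part of Theorem \ref{t:1}, the fact that the $\Delta\m(\ell)$ are integers forces a functional equation on $F$. For the second part, we show that $F$ is a quotient of exponential polynomials. The threshold $\frac12$ then reappears as a lower bound for the size of certain algebraic integers. For Theorem \ref{t:2}, we twist the Selberg Zeta functions by cuspidal representations of $\PSL_2(\bbF_p)$. This removes the continuous spectrum and confines the exceptional lengths to a finitely generated group.

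\begin{rem}
For even $d\geq4$ we do not prove that $\dl(\G_1,\G_2)<\frac12$ alone is sufficient. The twisting argument needs the length of a hyperbolic element to determine its characteristic polynomial, and this fails in higher dimensions.
\end{rem}

\begin{rem}
Several of our tools have classical models. Removing the continuous spectrum by a cuspidal condition at one prime is the idea of the simple trace formula of Deligne and Kazhdan \cite{DKV84}. Our rationality criterion is in the tradition of Borel and Dwork \cite{Dwork60}, and its proof uses an auxiliary function as in transcendence theory. The example in Theorem \ref{t:2} is an instance of the selectivity phenomenon of \cite{LL79,CF99}. Bartel and Page \cite{BP24} used this phenomenon in dimension three to show that the threshold of \cite{Kelmer14} for the representation spectrum is sharp.
\end{rem}

\section{Zeta functions and their quotients}
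Throughout, $d$ is even, all cusps are neat, $n=d-1$ and $\rho=\frac n2$. We write $s=\sigma+it$ and $\tau=|t|+2$. Zeroes and poles are counted with multiplicity, and implied constants may depend on the lattices.

\subsection{Selberg and Ruelle Zeta functions}
Let $\G_h'$ be the set of primitive hyperbolic conjugacy classes of $\G$. Denote by $\ell_\gamma$ and $m_\gamma\in\SO(n)$ the length and holonomy of $\gamma$, and by $\sigma_k$ the representation of $\SO(n)$ on $\bigwedge^k\bbC^n$. For $\Re(s)>n$ define
\[
R_\G(s)=\prod_{\gamma\in\G_h'}(1-e^{-s\ell_\gamma})
\]
and
\[
Z_\G(\sigma_k,s)=\exp\bigg(-\sum_{\gamma\in\G_h'}\sum_{j=1}^\infty\frac{\tr\sigma_k(m_\gamma^j)\,e^{-sj\ell_\gamma}}{j\det(I-e^{-j\ell_\gamma}m_\gamma^j)}\bigg).
\]
Expanding the determinant gives
\begin{equation}\label{e:RZ}
R_\G(s)=\prod_{k=0}^{n}Z_\G(\sigma_k,s+k)^{(-1)^k}.
\end{equation}
Note that $\sigma_{n-k}\cong\sigma_k$. For $0\leq k<d/2$ let $\varphi_{\G,k}(s)$ be the scattering determinant attached to $\sigma_k$ (see the appendix), with $\varphi_{\G,k}=1$ if $X_\G$ is compact.

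We quote the following from Gon and Park \cite[Theorem 4.6]{GP10} and, for the last assertion, from Park \cite{Park10}. For compact manifolds see \cite{Fried86,BO95}.

\begin{prop}\label{p:GP}
For $0\leq k<d/2$ the function $Z_\G(\sigma_k,s)$ is meromorphic on $\bbC$. Each of its non-real zeroes and poles either lies on the line $\Re(s)=\rho$, or is a pole of $\varphi_{\G,k}$ in $\Re(s)<\rho$. In the second case its multiplicity is at most $\dim\sigma_k$ times the order of that pole. The function $R_\G(s)$ is a quotient of entire functions of finite order.
\end{prop}

We also need the following bound, which is proved in the appendix.

\begin{prop}\label{p:poles}
The poles of $\varphi_{\G,k}$ in $\Re(s)<\rho$ lie in a vertical strip. For each $\delta>0$, the number of poles $\eta$ with $\Re(\eta)\leq\rho-\delta$ and $|\Im(\eta)-t|\leq1$ is $O_\delta(\log\tau)$.
\end{prop}

\subsection{The quotient}
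From now on assume that $\theta=\dl(\G_1,\G_2)<\frac12$, and let
\[
F(s)=\frac{R_{\G_1}(s)}{R_{\G_2}(s)}=\prod_\ell(1-e^{-s\ell})^{\Delta\m(\ell)}.
\]
The Dirichlet series of $F$, $1/F$ and $\log F$ converge absolutely for $\Re(s)>\theta$, and the first two have integer coefficients. There are no exceptional lengths if and only if $F=1$.

\begin{lem}\label{l:F}
The function $F$ has the following properties.
\begin{enumerate}
\item Its non-real zeroes and poles lie in a vertical strip, and $O(\log\tau)$ of them have imaginary part in $[t-1,t+1]$.
\item For every non-real $s$ we have $\sum_{j\in\bbZ}\ord_{s+j}F=0$.
\item Fix $A\geq2$, and let $\calZ(t)$ be the set of zeroes and poles $\eta$ with $|\Im(\eta)-t|\leq1$ and $\Re(\eta)\geq-A-1$. Then for $|\sigma|\leq A$,
\begin{equation}\label{e:local}
\frac{F'}{F}(s)=\sum_{\eta\in\calZ(t)}\frac{\ord_\eta F}{s-\eta}+O_A(\log\tau).
\end{equation}
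\end{enumerate}
\end{lem}

\begin{proof}
For non-real $s$ let $\nu_k(s)$ be the order of $Z_{\G_1}(\sigma_k,\cdot)/Z_{\G_2}(\sigma_k,\cdot)$ at $s$. Each $\nu_k$ is supported in a vertical strip with right edge $\Re(s)=\rho$, and by \eqref{e:RZ},
\[
\ord_sF=\sum_{k=0}^n(-1)^k\nu_k(s+k).
\]
Since $\nu_{n-k}=\nu_k$ and $n$ is odd, this gives (2).

For (1) it suffices to show that $\sum_{|\Im(\eta)-t|\leq1}|\nu_k(\eta)|\ll\log\tau$ for $k<d/2$. Put $\delta=\frac12-\theta$. The points with $\Re(\eta)\leq\rho-\delta$ are covered by Propositions \ref{p:GP} and \ref{p:poles}. If $\rho-\delta<\Re(\eta)\leq\rho$, then $\Re(\eta-k)>\theta$, so
\[
0=\ord_{\eta-k}F=\sum_{j=0}^{k}(-1)^j\nu_j(\eta-k+j).
\]
This expresses $\nu_k(\eta)$ through values at points with the same imaginary part and real part at most $\rho-1$, and these are already covered.

For (3), let $h(s)$ be $F'/F$ minus the sum in \eqref{e:local}, with $t$ fixed. Since $F$ has finite order, Hadamard's factorization gives, for a fixed large $J$,
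\[
h^{(J)}(s)=(-1)^JJ!\sum_{\eta\notin\calZ(t)}\frac{\ord_\eta F}{(s-\eta)^{J+1}}.
\]
On the segment $[-A,A]+it$ the non-real $\eta$ contribute $O(\log\tau)$ by (1). The real ones contribute $O_A(1)$, as they satisfy $|s-\eta|\gg_A1+|\eta|$. At the point $A+it$ the derivatives of $h$ of orders $0,\ldots,J-1$ are $O_A(\log\tau)$, by (1) and the Dirichlet series for $F'/F$. Taylor's formula along the segment now gives \eqref{e:local}.
\end{proof}

The next observation will be used twice.

\begin{lem}\label{l:real}
Let $W$ be a meromorphic function of finite order whose zeroes and poles are all real. Suppose that $\log W(s)=\sum_{x>0}a(x)e^{-sx}$ in a right half plane, the series converging absolutely. Then $a(x)=0$ for all $x$.
\end{lem}

\begin{proof}
For large $J$, the function $(\log W)^{(J)}(s)$ is a constant multiple of $\sum_\eta(\ord_\eta W)(s-\eta)^{-J}$. For fixed large $\sigma$ this tends to $0$ as $t\to\infty$, by dominated convergence. Hence its mean value against $e^{itx}$, which is $(-x)^Ja(x)e^{-\sigma x}$, vanishes.
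\end{proof}

\section{Proof of Theorem \ref{t:1}}

\subsection{Subexponential growth}
Assume that $\theta=0$, and put
\[
\calN(x)=\sum_{\ell\leq x}\Delta\m(\ell),\qquad \Pi(x)=\sum_{j\geq1}\frac{\calN(x/j)}{j}.
\]
Both functions vanish for $x$ below some $\ell_0>0$. For $\Re(s)>0$ the Laplace transform of $\Pi$ is $-s^{-1}\log F(s)$, and by M\"obius inversion
\[
\calN(x)=\sum_{j\geq1}\frac{\mu(j)}{j}\Pi(x/j).
\]

Integrating \eqref{e:local} from $2+it$ to $s$, where $0<\sigma\leq1$, gives
\[
|\log F(s)|\ll\log\tau+\sum_{\eta\in\calZ(t)}|\ord_\eta F|\log\frac1{|t-\Im(\eta)|}.
\]
Moreover, every $\eta$ in \eqref{e:local} has $\Re(\eta)\leq0$. Hence, uniformly for $0<\sigma\leq1$ and $u\in\bbR$,
\begin{align}
\int_u^{u+1}|\log F(\sigma+it)|^2dt&\ll\log^2(|u|+2),\label{e:L2}\\
\int_u^{u+1}\Big|\frac{F'}{F}(\sigma+it)\Big|dt&\ll\log(2/\sigma)\log(|u|+2).\label{e:L1}
\end{align}

\begin{lem}\label{l:constant}
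There is an integer $c$ with $\int_1^\infty|\calN(x)-c|dx<\infty$.
\end{lem}

\begin{proof}
Let $X$ be large and $T=X^{3/2}$. Define the continuous functions
\[
\Pi_T(x)=T\int_{x-1/T}^{x}\Pi(y)dy,\qquad \calN_T(x)=\sum_{j\geq1}\frac{\mu(j)}{j}\Pi_T(x/j).
\]
Passing from $\Pi$ to $\Pi_T$ multiplies the Laplace transform by $w(s/T)$, where $w(s)=(1-e^{-s})/s$. For $0<\sigma\leq1$ we have $w(s/T)\ll T/(T+\tau)$ and $(1-w(s/T))/s\ll1/(T+\tau)$. By Plancherel's theorem and \eqref{e:L2}, letting $\sigma\to0$, we get the following bounds in $L^2(0,\infty)$:
\begin{equation}\label{e:Planch}
\norm{\Pi-\Pi_T}_2\ll T^{-1/2}\log T,\qquad \norm{\Pi_T'}_2\ll T^{1/2}\log T.
\end{equation}
For $x\leq4X$ only the terms $j\leq4X/\ell_0$ occur in $\calN$ and $\calN_T$, so
\begin{equation}\label{e:close}
\norm{\calN-\calN_T}_{L^2[X,4X]}\leq\sum_{j\leq4X/\ell_0}j^{-1/2}\norm{\Pi-\Pi_T}_2\ll X^{-1/4}\log X.
\end{equation}

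We claim that for $x\in[X,4X]$ and $0\leq h\leq1$,
\begin{equation}\label{e:slow}
\calN_T(x)-\calN_T(x-h)\ll X^{-1/8}\log^3X.
\end{equation}
The Laplace transform of $y(\Pi_T(y)-\Pi_T(y-h))$ is the derivative of $K(s)\log F(s)$, where $K(s)=w(s/T)(1-e^{-hs})/s$. Both $K$ and $K'$ are $O(T/(\tau(T+\tau)))$, uniformly in $h$. Inverting on the line $\sigma=1/X$ and using \eqref{e:L2} and \eqref{e:L1}, we get
\[
\Pi_T(y)-\Pi_T(y-h)\ll y^{-1}\log^3X\qquad(0<y\leq4X,\ 0\leq h\leq1).
\]
So each $j\leq X^{7/8}$ contributes $O(X^{-1}\log^3X)$ to \eqref{e:slow}. For the other $j$, note that a point $y\geq\ell_0$ lies in at most $1+1/\ell_0$ of the intervals $I_j=[\frac{x-1}{j},\frac xj]$. By Cauchy--Schwarz and \eqref{e:Planch}, their total contribution is at most
\[
\sum_{j>X^{7/8}}j^{-3/2}\norm{\Pi_T'}_{L^2(I_j)}\ll X^{-7/8}\norm{\Pi_T'}_2\ll X^{-1/8}\log X.
\]
This proves the claim.

Now we use that $\calN$ takes integer values. By \eqref{e:close}, every unit interval in $[X,4X]$ contains a point where $\calN_T$ is within $o(1)$ of an integer. By \eqref{e:slow} the same holds at every point of $[X,4X]$, and by continuity this integer is a constant $c_X$. Wherever $\calN\neq c_X$ we then have $1\leq|\calN-c_X|\leq2|\calN-\calN_T|$, so
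\[
\int_X^{4X}|\calN(x)-c_X|dx\ll X^{-1/2}\log^2X.
\]
Comparing on $[2X,4X]$ shows that $c_{2X}=c_X$ for large $X$, and summing over powers of $2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}(1)]
Let $E(x)=\calN(x)-c\mathbf 1_{[1,\infty)}(x)$, an integrable step function with integer values, and let $F_0(s)=F(s)(1-e^{-s})^{-c}$. Integration by parts gives, for $\Re(s)>0$,
\[
\log F_0(s)=-s\int_0^\infty\frac{E(x)}{e^{sx}-1}dx.
\]
Define $F_Y$ by cutting this integral at $x=Y$, and put $a_Y=\int_0^YE(x)dx$. Then $F_Y$ is a finite product $\prod(1-e^{-s\ell})^{n_\ell}$, with integers $n_\ell$ satisfying $\sum n_\ell=0$ and $\sum n_\ell\ell=-a_Y$. Its boundary values therefore satisfy
\begin{equation}\label{e:arg}
\Im\log F_Y(it)\in\tfrac12a_Yt+\pi\bbZ\quad\text{for almost all }t.
\end{equation}

As a function of $t$, the expression $1+2\Re\frac{1}{e^{sx}-1}$ is a Poisson kernel: it is positive, with period $2\pi/x$ and mean $1$. Hence for $Y\geq2\pi$, uniformly in $\sigma>0$,
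\[
\int_1^2\Big|\Re\frac{\log F_0(s)-\log F_Y(s)}{s}\Big|dt\ll\int_Y^\infty|E(x)|dx.
\]
Letting $\sigma\to0$ and applying Fatou's lemma, we see that $\Im\log F_Y(it)$ tends to $\Im\log F_0(it)$ in $L^1[1,2]$ as $Y\to\infty$. With $a=\lim a_Y$, it follows from \eqref{e:arg} that $F_0(it)e^{-iat/2}$ is real for almost all $t\in[1,2]$. Since $F_0$ is meromorphic and $F_0(-it)=\overline{F_0(it)}$, we obtain
\[
F_0(-s)=e^{-as}F_0(s).
\]

Thus $F$, having no zeroes or poles in $\Re(s)>0$, has none in $\Re(s)<0$. By Lemma \ref{l:F}(2) it has no non-real ones on the imaginary axis either, and Lemma \ref{l:real} gives $F=1$.
\end{proof}

\subsection{Lengths from a number field}
The second part of Theorem \ref{t:1}, as well as Theorem \ref{t:2}, will be reduced to the following statement.

\begin{prop}\label{p:field}
Let $\bbK\subset\bbR$ be a number field, and suppose that $\G_1$ and $\G_2$ are conjugate in $\GL_{d+1}(\bbR)$ to subgroups of $\GL_{d+1}(\bbK)$. If $\theta<\frac12$ and $e^\ell\in\bbK$ for every exceptional $\ell$, then $F=1$.
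\end{prop}

\begin{proof}[Proof of Theorem \ref{t:1}(2)]
The case $d=2$ is contained in Theorem \ref{t:2}, so let $d\geq4$. By local rigidity, both lattices can be conjugated to have entries in a real number field $\bbK$; see \cite{GR70,Rag72}. Choose exceptional lengths $\ell_1,\ldots,\ell_r$ spanning all the others over $\bbQ$, and enlarge $\bbK$ to contain the numbers $e^{\ell_i}$.

If $\ell_\gamma$ is exceptional, then some power of $e^{\ell_\gamma}$ lies in $\bbK$, so all conjugates of $e^{\ell_\gamma}$ over $\bbK$ have the same absolute value. These conjugates are eigenvalues of $\gamma$, and all the other eigenvalues of $\gamma$ have absolute value at most $1$. Hence $e^{\ell_\gamma}\in\bbK$, and Proposition \ref{p:field} applies.
\end{proof}

For the rest of this section we assume the hypotheses of Proposition \ref{p:field}.

\begin{lem}\label{l:height}
There are a finitely generated subgroup $\Lambda\subset\bbR$ and a norm on $\Lambda\otimes_\bbZ\bbR$ such that every exceptional length $\ell$ lies in $\Lambda$ and satisfies $\norm{\ell}\leq\ell$.
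\end{lem}

\begin{proof}
The lattices are finitely generated, so we may assume that their entries are $S$-integers, for a finite set $S$ of places of $\bbK$ containing the infinite ones. For exceptional $\ell=\ell_\gamma$ the numbers $e^{\pm\ell}\in\bbK$ are eigenvalues of $\gamma$, so $e^\ell$ is an $S$-unit. Let $\Lambda$ be the group of logarithms of positive $S$-units. By Dirichlet's unit theorem it is finitely generated, and $\max_{v\in S}\big|\log|e^\lambda|_v\big|$ extends to a norm on $\Lambda\otimes\bbR$. As we may rescale the norm, it remains to show that $\norm{\ell}\ll\ell$.

Let $\G$ be either lattice. Remove from $\Hd$ an invariant family of disjoint open horoballs, so that the complement $Y$ is cocompact, and fix $o\in Y$. Every axis meets $Y$, so every hyperbolic class contains a $\gamma$ with $\dist(o,\gamma o)\leq\ell_\gamma+O(1)$. It therefore suffices to prove that the $v$-adic operator norms satisfy
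\begin{equation}\label{e:height}
\log\norm{\gamma}_v\ll1+\dist(o,\gamma o)\qquad(\gamma\in\G,\ v\in S).
\end{equation}

Mark points $o=x_0,\ldots,x_q=\gamma o$ on the segment from $o$ to $\gamma o$, where $x_i$ is the first point of $Y$ at distance at least $1$ past $x_{i-1}$, or the endpoint if there is none. Then $q\leq1+\dist(o,\gamma o)$. Choose $g_i\in\G$ with $\dist(g_io,x_i)\ll1$, $g_0=1$ and $g_q=\gamma$, and put $\delta_i=g_{i-1}^{-1}g_i$.

If $\dist(x_{i-1},x_i)\leq1$, then $\delta_i$ lies in a fixed finite set. Otherwise both points are within distance $1$ of one horoball $H$, so $g_{i-1}^{-1}H$ and $g_i^{-1}H$ belong to a fixed finite family. Then $\delta_i=ub$, with $b$ in a fixed finite set and $u$ in the stabilizer of a member of this family. That stabilizer is a unipotent group isomorphic to $\bbZ^n$. The entries of $u$ are polynomials in its coordinates, and these coordinates are $O(e^{\dist(o,uo)})$. In both cases $\log\norm{\delta_i}_v\ll1+\dist(x_{i-1},x_i)$, and summing over $i$ gives \eqref{e:height}.
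\end{proof}

\subsection{Rationality}
Let $r$ be the rank of $\Lambda$. The set $\Lambda^+=\{\lambda\in\Lambda:\norm{\lambda}\leq\lambda\}$ is a semigroup, and $\Lambda^+_N=\Lambda^+\cap[0,N]$ has $O(N^r)$ elements. By Lemma \ref{l:height},
\[
F(s)=\sum_{\lambda\in\Lambda^+}f(\lambda)e^{-\lambda s},\qquad f(\lambda)\in\bbZ,\qquad \sum_\lambda|f(\lambda)|e^{-\lambda}<\infty,
\]
and $1/F$ has an expansion of the same kind. We identify the group ring $\bbC[\Lambda]$ with the ring of finite sums $\sum_{\lambda\in\Lambda}a(\lambda)e^{-\lambda s}$. It is a ring of Laurent polynomials in $r$ variables.

The group $\Lambda$ has a basis of logarithms of algebraic numbers. So Baker's theorem \cite[Theorem 3.1]{Baker75} gives $|\lambda|\geq(2+\norm{\lambda})^{-C}$ for all nonzero $\lambda\in\Lambda$, with $C$ fixed. In particular there is $B>0$ such that, for large $M\in\Lambda^+$,
\begin{equation}\label{e:Baker}
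\lambda\in\Lambda^+,\ \lambda>M\quad\Longrightarrow\quad\lambda-M\geq M^{-B}.
\end{equation}

\begin{lem}\label{l:rational}
There are nonzero $P,Q\in\bbZ[\Lambda]$ with $F=P/Q$.
\end{lem}

\begin{proof}
Fix $0<\epsilon\leq1$ with $(1+\epsilon)^r<\frac32$. Fix $A\geq7/\epsilon$ such that $F$ has no zero or pole at $-A$ and no non-real one in $\Re(s)\leq1-A$. Integrating \eqref{e:local} gives, for $|\sigma|\leq A$,
\[
\log|F(s)|=\sum_{\eta\in\calZ(t)}(\ord_\eta F)\log|s-\eta|+O(\log\tau).
\]
Hence $F(-A+it)\ll\tau^K$ for some integer $K$. Choosing heights at distance $\gg1/\log\tau$ from all the $\Im(\eta)$, we also get $\log|F(s)|\ll\log^2\tau$ on a sequence of horizontal segments crossing the strip and tending to $\pm i\infty$.

By the choice of $\epsilon$, there are arbitrarily large $N$ with $|\Lambda^+_{(1+\epsilon)N}|\leq\frac32|\Lambda_N^+|$. For such $N$ we look for $Q\neq0$, with frequencies in $\Lambda_N^+$, such that $QF$ has no frequencies in $(N,(1+\epsilon)N]$. This is a linear system with integer coefficients of size $O(e^{2N})$, and with at most half as many equations as unknowns. By Siegel's lemma it has a nonzero integer solution of size $O(N^re^{2N})$. So for large $N$ the absolute values of the coefficients of $Q$ sum to at most $e^{3N}$.

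Let $P$ be the part of $QF$ with frequencies at most $N$, and let
\[
H=QF-P=\sum_{\lambda\in\Lambda^+}h(\lambda)e^{-\lambda s}.
\]
Then $h(\lambda)\in\bbZ$ and $\sum|h(\lambda)|e^{-\lambda}\leq e^{4N}$, and the absolute values of the coefficients of $P$ sum to at most $e^{5N}$. We show that $H=0$ if $N$ is large enough.

Suppose not, and let $M>(1+\epsilon)N$ be the least frequency of $H$. Let $\calB$ be the Blaschke product for the half plane $\Re(s)>-A$ whose zeroes are the poles of $F$ there; it converges by Lemma \ref{l:F}(1). The function
\[
W(s)=H(s)e^{Ms}\calB(s)(s+A+1)^{-K}
\]
is holomorphic in $\Re(s)\geq-A$ and bounded in $\Re(s)\geq1$. On the line $\Re(s)=-A$,
\[
|W(s)|\ll e^{(A+5)N-AM}\leq e^{-M},
\]
with a constant independent of $N$. By the bound on horizontal segments, the Phragm\'en--Lindel\"of principle applies, so $|W|\ll e^{-M}$ in the whole half plane.

On the other hand, let $X=M^{B+2}$. By \eqref{e:Baker},
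\[
|H(X)e^{MX}-h(M)|\leq e^{4N+M-(X-1)M^{-B}}\leq\tfrac12,
\]
while $|h(M)|\geq1$. Summing over the zeroes $\eta$ of $\calB$ and using Lemma \ref{l:F}(1),
\[
-\log|\calB(X)|=\sum_\eta\log\Big|\frac{X+2A+\bar\eta}{X-\eta}\Big|\ll\sum_\eta\frac{X}{X^2+\Im(\eta)^2}\ll\log X.
\]
Therefore $|W(X)|\geq M^{-O(1)}$, a contradiction for large $N$.
\end{proof}

\subsection{Irreducible factors}
Call an element of $\bbC[\Lambda]$ \emph{normalized} if its term of least frequency is the constant $1$. By Lemma \ref{l:rational} we can write $F=P/Q$ with $P,Q\in\bbQ[\Lambda]$ coprime and normalized. Let $\calD$ be the finite set of normalized irreducible factors of $PQ$ in $\bbC[\Lambda]$. These have algebraic coefficients, and they are permuted by $\mathrm{Gal}(\overline\bbQ/\bbQ)$ acting on the coefficients.

\begin{lem}\label{l:factors}
Let $D\in\calD$, and let $ce^{-\beta s}$, with $\beta>0$, be its term of largest frequency. Then
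\begin{enumerate}
\item $c$ is an algebraic integer;
\item $|c|\leq e^{\theta\beta}$;
\item $D(s+j)\in\calD$ for some integer $j\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $F$ by $1/F$ if necessary, assume that $D$ divides $Q$.

(1) This is a version of Fatou's lemma on rational power series with integer coefficients. Fix a non-archimedean absolute value $|\cdot|_v$ on $\overline\bbQ$, a number $\epsilon>0$, and coordinates on $\Lambda\cong\bbZ^r$. Consider nonzero series $\sum a(\lambda)e^{-\lambda s}$ with $|a(\lambda)|_v$ bounded and with finitely many frequencies below any bound. Call a frequency \emph{dominant} if it maximizes $|a(\lambda)|_ve^{-\epsilon\lambda}$. As in Gauss's lemma, for any translation invariant total order on $\Lambda$, the least dominant frequency of a product is the sum of those of the factors. Using lexicographic orders, we see that the width of the set of dominant frequencies in the $i$-th coordinate is additive in products.

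Since $P$ and $Q$ are coprime, for each $i$ there are $U,V\in\bbQ[\Lambda]$ such that $UP+VQ$ is nonzero and does not involve the $i$-th variable. As
\[
UP+VQ=D\cdot\frac QD\,(UF+V),
\]
the dominant frequencies of $D$ have width zero in every coordinate. So for every $\epsilon>0$ there is just one of them. By continuity it does not depend on $\epsilon$, and for large $\epsilon$ it is $0$. Thus $|c|_v<e^{\epsilon\beta}$ for all $\epsilon>0$, that is, $|c|_v\leq1$.

(2) Regard $P,Q,D$ as functions on the torus $\mathrm{Hom}(\Lambda,\bbC^\times)$. Let $z$ be a point with $|z(\lambda)|=e^{-\sigma\lambda}$ for all $\lambda$, where $\sigma>\theta$. Since $\norm{\lambda}\leq\lambda$ on $\Lambda^+$, the series of $F$ converges absolutely and uniformly in a neighbourhood of $z$, and $P=QF$ there. If $D(z)=0$, then $P$ and $Q$ would both vanish on a hypersurface through $z$, contrary to coprimality. So $D(z)\neq0$.

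Now fix $\sigma>\theta$. By compactness, and since $D(s)\to1$ as $\Re(s)\to\infty$, the function $1/D$ is bounded in $\Re(s)\geq\sigma$. Hence
\[
e^{-\beta(s-\sigma)}\,\overline{D(2\sigma-\bar s)}\big/D(s)
\]
is bounded and holomorphic there. It has modulus $1$ on the boundary, and tends to $\bar ce^{-\beta\sigma}$ as $\Re(s)\to\infty$. The maximum principle gives $|c|\leq e^{\beta\sigma}$, and we let $\sigma\to\theta$.

(3) The zeroes of $(PQ)(s)$ lie in a vertical strip, of width $J$ say. Let $D^a$ be the exact power of $D$ dividing $Q$, and put
\[
D^*(s)=\frac{PQ}{D^a}(s)\prod_{0<|j|\leq J}(PQ)(s+j).
\]
If $s$ were a non-real zero of $D$ with $D^*(s)\neq0$, then the sum in Lemma \ref{l:F}(2) would have exactly one nonzero term. So $D^*$ vanishes at the non-real zeroes of $D$. It also vanishes at any real zero $s_0$. Indeed, choose $t_m\to\infty$ with $e^{i\lambda t_m}\to1$ for all $\lambda\in\Lambda$. By Hurwitz's theorem $D$ has zeroes $s_m+it_m$ with $s_m\to s_0$, and $D^*(s_0)=\lim D^*(s_m+it_m)=0$.

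The zeroes of $D$ have multiplicity less than the number $q$ of its terms, so $(D^*)^q/D$ is entire. By Ritt's theorem \cite{Ritt29}, an entire quotient of exponential polynomials is an exponential polynomial. Keeping only its frequencies in $\Lambda$, we see that $D$ divides $(D^*)^q$ in $\bbC[\Lambda]$. Since $D$ is prime, it divides $(PQ)(s+j)$ for some $j\neq0$, and then $D(s-j)\in\calD$.
\end{proof}

The following lemma shows that these three properties are incompatible when $\theta<\frac12$.

\begin{lem}\label{l:centroid}
Let $q>1$, and let $\calC\subset\bbC$ be a nonempty finite set of nonzero algebraic integers that is closed under Galois conjugation. Suppose that for every $c\in\calC$ there is an integer $j\neq0$ with $cq^j\in\calC$. Then $\max_{c\in\calC}|c|\geq q^{1/2}$.
\end{lem}

\begin{proof}
The number $q$ is algebraic. Let $E\subset\bbC$ be a Galois number field containing $q$ and $\calC$. In the real vector space $E^\times\otimes_\bbZ\bbR$, written additively, let $v\neq0$ be the image of $q$ and let $\Omega$ be the convex hull of the image of $\calC$. Let $L$ be the linear functional extending $\log|\cdot|$.

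Put $\Omega'=\Omega\cap(\Omega-v)$. The convex set $\Omega'+[0,v]$ lies in $\Omega$, and by hypothesis it contains the image of $\calC$, so it equals $\Omega$. Hence every maximal chord of $\Omega$ parallel to $v$ contains a translate of $[0,v]$, and its midpoint lies in $\Omega'$. Let $z$ be the centroid of $\Omega$ for Lebesgue measure on its affine hull. By Fubini's theorem $z$ is an average of these midpoints, so $z+\frac12v\in\Omega$: indeed, each midpoint $y$ satisfies $y\pm\frac12v\in\Omega$.\footnote{Here and in the preceding sentence, membership of a midpoint in $\Omega'$ is meant after recentring, that is, $y-\frac12v\in\Omega'$.}

The Galois group acts linearly and preserves $\Omega$, so it fixes $z$. Thus $L(z)=\bar L(z)$, where $\bar L$ is the average of $L$ over the Galois group. For $c\in\calC$ we have $\bar L(c)=[E:\bbQ]^{-1}\log|N_{E/\bbQ}(c)|\geq0$, so $\bar L\geq0$ on $\Omega$. We conclude that
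\[
\max_{c\in\calC}\log|c|\geq L(z+\tfrac12v)\geq\tfrac12\log q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:field}]
If $F\neq1$, then $\calD$ is nonempty. Let $\beta>0$ be the largest frequency of one of its members. Let $\calC$ be the set of coefficients of $e^{-\beta s}$ in those members whose largest frequency is $\beta$. Replacing $D(s)$ by $D(s+j)$ multiplies this coefficient by $e^{-j\beta}$. By Lemma \ref{l:factors}, we may apply Lemma \ref{l:centroid} with $q=e^\beta$, and we get $e^{\beta/2}\leq e^{\theta\beta}$. This contradicts $\theta<\frac12$.
\end{proof}

\section{Proof of Theorem \ref{t:2}}
We now take $d=2$ and identify $\SO_0(2,1)$ with $\PSL_2(\bbR)$ by the adjoint representation, so that $|\tr\gamma|=2\cosh(\ell_\gamma/2)$.

\subsection{Cuspidal twists}
For a finite dimensional unitary representation $\chi$ of $\G$, let
\[
Z_\G(s,\chi)=\exp\bigg(-\sum_{\gamma\in\G_h'}\sum_{j=1}^\infty\frac{\tr\chi(\gamma^j)\,e^{-sj\ell_\gamma}}{j(1-e^{-j\ell_\gamma})}\bigg).
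\]
One calls $\chi$ \emph{non-singular} if no cusp stabilizer fixes a nonzero vector. The twisted Laplacian then has no continuous spectrum, and we have the following result of Selberg \cite[\S3]{Selberg56}; see also \cite[Chapter 5]{Venkov82}.

\begin{prop}\label{p:Selberg}
If $\chi$ is non-singular, then $Z_\G(s,\chi)$ is meromorphic of finite order, and its non-real zeroes and poles lie on the line $\Re(s)=\frac12$.
\end{prop}

We recall the cuspidal representations of $\PSL_2(\bbF_p)$ for an odd prime $p$; see \cite[\S5.2]{FH91}. Let $\psi$ be a character of the group of elements of norm one in $\bbF_{p^2}$, with $\psi(-1)=1$ and $\psi^2\neq1$. There is a representation $\pi_\psi$ of dimension $p-1$ whose character at $g\neq1$ is
\[
\tr\pi_\psi(g)=\begin{cases}-1& g\text{ unipotent},\\ 0& g\text{ has distinct eigenvalues in }\bbF_p,\\ -\psi(\xi)-\psi(\xi)^{-1}& g\text{ has an eigenvalue }\xi\notin\bbF_p.\end{cases}
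\]
Two consequences are important for us. First, a nontrivial unipotent element fixes no nonzero vector, as the character sums to zero over the group it generates. Second, the difference of two such characters depends only on $(\tr g)^2$.

\begin{lem}\label{l:twist}
Suppose that $\G_1,\G_2\subset\PSL_2(\bbK)$ for a number field $\bbK\subset\bbR$, and that $\theta<\frac12$. Then $e^{\ell/2}\in\bbK$ for every exceptional $\ell$.
\end{lem}

\begin{proof}
Put $b(x)=\sum_{j\geq1}\Delta\m(x/j)/j$, so that $\Delta\m(\ell)=\sum_{j\geq1}\mu(j)b(\ell/j)/j$. It suffices to show that $b(x_0)\neq0$ implies $u=e^{x_0/2}\in\bbK$.

Suppose that $b(x_0)\neq0$ and $u\notin\bbK$. Since $u+u^{-1}$ is a trace in one of the groups, $\bbK(u)$ is a quadratic extension of $\bbK$ in which $u$ has norm one. By Chebotarev's theorem, infinitely many primes $\mathfrak p$ of $\bbK$ with prime residue field $\bbF_p$ are inert in $\bbK(u)$. Excluding finitely many, we may assume that $p$ is odd, and that reduction modulo $\mathfrak p$ gives homomorphisms $\G_i\to\PSL_2(\bbF_p)$ which are nontrivial on every cusp stabilizer. We may also assume that $u$ reduces to an element $\xi\in\bbF_{p^2}$ of norm one whose order $q$ modulo $\pm1$ is at least $5$. In particular $\xi\notin\bbF_p$.

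Choose $\psi$ with $\psi(-1)=1$ and $\psi(\xi)=e^{2\pi i/q}$. Then $\psi^4\neq1$, and $\pi_\psi,\pi_{\psi^2}$ pull back to non-singular representations of both lattices. There is a bounded function $\Phi$, the same for both lattices, with
\[
\tr\pi_\psi(\gamma)-\tr\pi_{\psi^2}(\gamma)=\Phi(\ell_\gamma)
\]
for all hyperbolic $\gamma$. Moreover $\Phi(x_0)=2\cos\frac{4\pi}{q}-2\cos\frac{2\pi}{q}\neq0$. Consider
\[
W(s)=\frac{Z_{\G_1}(s,\pi_\psi)Z_{\G_2}(s,\pi_{\psi^2})}{Z_{\G_1}(s,\pi_{\psi^2})Z_{\G_2}(s,\pi_\psi)}=\exp\bigg(-\sum_x\frac{b(x)\Phi(x)}{1-e^{-x}}e^{-sx}\bigg).
\]
The series converges absolutely for $\Re(s)>\theta$, so $W$ has no zeroes or poles on $\Re(s)=\frac12$. By Proposition \ref{p:Selberg} all of its zeroes and poles are then real. Lemma \ref{l:real} gives $b(x_0)\Phi(x_0)=0$, a contradiction.
\end{proof}

Together with Proposition \ref{p:field}, this proves the first assertion of Theorem \ref{t:2} for lattices with algebraic entries.

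\subsection{Specialization}
For general $\G_1,\G_2$ with $\theta<\frac12$, let $\mathcal A\subset\bbR$ be the $\bbQ$-algebra generated by the entries of both groups. It is finitely generated, so the homomorphisms $\iota:\mathcal A\to\bbR$ are the real points of an affine variety over $\bbQ$. By Tarski's transfer principle, those with values in a number field are dense. We take such an $\iota$ close to the inclusion.

The maps $\gamma\mapsto\iota(\gamma)$ are then small deformations of $\G_1$ and $\G_2$ that keep parabolic elements parabolic. By quasiconformal stability \cite{Bers70,Marden74} they are isomorphisms onto lattices $\G_i^\iota$, induced by $K$-quasiconformal maps, and $K\to1$ as $\iota$ tends to the inclusion. By Wolpert's inequality \cite[Lemma 3.1]{Wolpert79},
\begin{equation}\label{e:Wolpert}
K^{-1}\ell_\gamma\leq\ell_{\iota(\gamma)}\leq K\ell_\gamma
\end{equation}
for all hyperbolic $\gamma\in\G_1\cup\G_2$.

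Elements of $\G_1\cup\G_2$ with the same length $\ell$ have the same squared trace, so their images have a common length $\ell^\iota$. Consequently
\begin{equation}\label{e:push}
\m_{\G_1^\iota}(x)-\m_{\G_2^\iota}(x)=\sum_{\ell^\iota=x}\Delta\m(\ell),
\end{equation}
and \eqref{e:Wolpert} gives $\dl(\G_1^\iota,\G_2^\iota)\leq K\theta$. For $K$ close to $1$ this is less than $\frac12$, so \eqref{e:push} vanishes for all $x$ by the algebraic case.

Finally, fix a length $\ell_1$ occurring in either surface. The lengths form a discrete set, so for $K$ close enough to $1$, \eqref{e:Wolpert} shows that $\ell^\iota=\ell_1^\iota$ only for $\ell=\ell_1$. Hence $\Delta\m(\ell_1)=0$, and the first assertion of Theorem \ref{t:2} is proved.

\subsection{Sharpness}
Let
\[
\gamma_0=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad g=\begin{pmatrix}2&0\\0&1\end{pmatrix}.
\]
Let $H_1<\SL_2(\bbZ/25\bbZ)$ be generated by $\gamma_0$ and $-I$, and let $H_2=g^{-1}H_1g$. Let $\tilde\G_i$ be the preimage of $H_i$ in $\SL_2(\bbZ)$, and put $\G_i=\tilde\G_i/\{\pm I\}$. Modulo $5$ the matrix $-\gamma_0$ is unipotent. So all traces in $\tilde\G_i$ are $\pm2$ modulo $5$, and the $\G_i$ are torsion free. We show that $\dl(\G_1,\G_2)=\frac12$.

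The length spectra differ, because $\tilde\G_1$ contains an element of trace $3$ and $\tilde\G_2$ does not. Indeed, suppose that $\gamma\in\tilde\G_2$ has trace $3$ and lower left entry $c$. Write $g\gamma g^{-1}\equiv xI+y\gamma_0\pmod{25}$. Comparing discriminants gives $5y^2\equiv5\pmod{25}$, so $c\equiv2y\equiv\pm2\pmod5$. But the discriminant $5$ of $\gamma$ is a square modulo $4c$. So $c$ is odd and, by quadratic reciprocity, all its prime factors are $\pm1$ modulo $5$. This is a contradiction.

Next let $t>2$ be an integer with $\bbQ(\sqrt{t^2-4})\neq\bbQ(\sqrt5)$. This field is not contained in $\bbQ(e^{2\pi i/25})$, so there is a prime $p\equiv2\pmod{25}$ modulo which $X^2-tX+1$ has two distinct roots. Fix one root $\alpha$. Consider the triples $(\gamma_1,b,\gamma_2)$, where $\gamma_i\in\tilde\G_i$ has trace $t$ and $b$ is an integer matrix, such that
\[
\det b=p,\qquad b\equiv g\pmod{25},\qquad \gamma_1b=b\gamma_2\equiv\alpha b\pmod p.
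\]
Given $\gamma_1$, the columns of $b$ must span the preimage in $\bbZ^2$ of the $\alpha$-eigenline of $\gamma_1$ modulo $p$. Since $\SL_2(\bbZ)$ maps onto $\SL_2(\bbZ/25\bbZ)$, such a $b$ exists. It is unique up to right multiplication by the principal congruence subgroup $\G(25)$, and $b^{-1}\gamma_1b\in\tilde\G_2$. The same argument with rows applies when $\gamma_2$ is given.

The triples thus define a bijection between the $\G(25)$-conjugacy classes of trace $t$ in $\tilde\G_1$ and in $\tilde\G_2$. This bijection is equivariant for $H_1\cong H_2$, since we may conjugate $\gamma_i$ by $\delta_i\in\tilde\G_i$ and replace $b$ by $\delta_1b\delta_2^{-1}$ whenever $\delta_2\equiv g^{-1}\delta_1g\pmod{25}$. Hence $\tilde\G_1$ and $\tilde\G_2$ have the same number of conjugacy classes of trace $t$.

A hyperbolic element and its powers have their eigenvalues in the same quadratic field. By M\"obius inversion, $\ell$ can therefore be exceptional only if $e^{\ell/2}$ is a unit of $\bbQ(\sqrt5)$, and there are $O(T)$ such $\ell\leq T$. Conjugacy classes of trace $t$ in $\SL_2(\bbZ)$ correspond to classes of binary quadratic forms of discriminant $t^2-4$, so there are $O_\epsilon(t^{1+\epsilon})$ of them. The same bound then holds in the finite index subgroups $\tilde\G_i$, and $\dl(\G_1,\G_2)\leq\frac12$. As the length spectra differ, the first assertion of Theorem \ref{t:2} forces equality. \qed

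\appendix
\section{Poles of the scattering determinants}
We prove Proposition \ref{p:poles}. For $k=0$ the ingredients are in the work of Selberg \cite{Selberg90} and Kelmer \cite{Kelmer15}, and we adapt them to $k$-forms.

Use coordinates $z=(x,y)\in\bbR^n\times\bbR^+$ on $\Hd$. Choose isometries $g_1,\ldots,g_\kappa$ sending $\infty$ to representatives of the cusps, such that the stabilizer $U_i<\G$ of $g_i\infty$ is conjugated by $g_i$ to a lattice of translations of covolume one. Let $V$ be the space of constant $k$-forms in $dx_1,\ldots,dx_n$. For $\omega\in V$ and $\Re(s)>n$, the Eisenstein series attached to $\sigma_k$ is
\[
E_i(s,\omega)=\sum_{\gamma\in U_i\bs\G}(g_i^{-1}\gamma)^*(y^{s-k}\omega).
\]
The constant term of $g_j^*E_i(s,\omega)$ has the form
\[
\delta_{ij}y^{s-k}\omega+y^{n-s-k}\phi_{ij}(s)\omega.
\]
The $\phi_{ij}(s)$ form the scattering matrix $\phi(s)$, acting on $V^\kappa$, and $\varphi_{\G,k}=\det\phi$.

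We use the following standard facts; see \cite{Warner79}. The matrix $\phi$ is meromorphic, its poles in $\Re(s)>\rho$ are real, and $\phi(s)\phi(n-s)=I$. For $v\in V^\kappa$, the Eisenstein series truncated at a large height $Y$ satisfies the Maass--Selberg relation
\[
\norm{E^Y(s,v)}^2=\frac{Y^{2\sigma-n}|v|^2-Y^{n-2\sigma}|\phi(s)v|^2}{2\sigma-n}+\frac{\Im\big(Y^{2it}\langle v,\phi(s)v\rangle\big)}{t}
\]
for $\sigma>\rho$ and $t\neq0$. The left side is non-negative, so for every $C>\rho$,
\begin{equation}\label{e:MS}
\phi(s)=O_C(1)\qquad(\rho<\sigma\leq C,\ |t|\geq1).
\end{equation}

\begin{lem}\label{l:Dirichlet}
Let
\[
c_k(s)=\pi^\rho\,\frac{s-k}{s}\,\frac{\Gamma(s-\rho)}{\Gamma(s)}.
\]
Then $\varphi_{\G,k}(s)=c_k(s)^{\kappa\dim V}L(s)$, where $L$ is a Dirichlet series converging absolutely for $\Re(s)>n$, with finitely many frequencies below any bound.
\end{lem}

\begin{proof}
If $g=g_i^{-1}\gamma g_j$ does not fix $\infty$, then $g(z)=a+\lambda_\gamma^{-1}r_\gamma J(z-b)$, where $J(z)=z/|z|^2$, $a,b\in\bbR^n$, $\lambda_\gamma>0$ and $r_\gamma\in\mathrm O(n)$. Writing $i_x$ for contraction with $x$, we have
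\[
J^*(y^{s-k}\omega)=\frac{y^{s-k}}{|z|^{2s}}\Big(\omega-\frac{2}{|z|^2}(x\cdot dx+y\,dy)\wedge i_x\omega\Big).
\]
Integrate the coefficients of this form over $x\in\bbR^n$. The term containing $dy$ is odd in $x$, and the spherical average of $(x\cdot dx)\wedge i_x\omega$ is $\frac kn|x|^2\omega$. The result is
\[
y^{n-s-k}\omega\int_{\bbR^n}\Big(1-\frac{2k}{n}\frac{|x|^2}{1+|x|^2}\Big)\frac{dx}{(1+|x|^2)^s}=c_k(s)y^{n-s-k}\omega.
\]
Unfolding the constant term therefore gives
\[
\phi_{ij}(s)=c_k(s)\sum_{\gamma}\lambda_\gamma^{-s}r_\gamma^*,
\]
where $\gamma$ runs over the double cosets in $U_i\bs\G/U_j$ with $g\infty\neq\infty$. The operators $r_\gamma^*$ are unitary, and $\sum\lambda_\gamma^{-s}$, which is the series for $k=0$, converges for $\Re(s)>n$. Taking the determinant proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:poles}]
By the functional equation, the poles of $\varphi_{\G,k}$ in $\Re(s)<\rho$ correspond under $s\mapsto n-s$ to its zeroes in $\Re(s)>\rho$. Since $k<\rho$, these are the zeroes of $L$ there. The series $L$ is not identically zero, and we let $L^*$ be its quotient by its first term. There is $A>n$ with $|L^*(s)-1|\leq\frac12$ for $\Re(s)\geq A$, which proves the first assertion.

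Choose $C\geq A$ so large that the rectangle $[\rho+\delta,A]\times[t-1,t+1]$ lies in the disc of radius $C-\rho-\delta/2$ about $C+it$. By \eqref{e:MS} and Stirling's formula, for $|t|\geq C+1$ the function $L^*$ is holomorphic and bounded by a fixed power of $\tau$ on the concentric disc of radius $C-\rho-\delta/4$. At the centre $|L^*|\geq\frac12$, so by Jensen's formula $L^*$ has $O_\delta(\log\tau)$ zeroes in the rectangle. For bounded $t$ the estimate is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker75} A. Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem{BP24} A. Bartel and A. Page, \emph{Vign\'eras orbifolds: isospectrality, regulators, and torsion homology}, arXiv:2407.07240.

\bibitem{Bers70} L. Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups. I}, Ann. of Math. \textbf{91} (1970), 570--600.

\bibitem{BR11} C. Bhagwat and C. S. Rajan, \emph{On a strong multiplicity one property for the length spectra of even dimensional compact hyperbolic spaces}, J. Number Theory \textbf{131} (2011), 2239--2244.

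\bibitem{BO95} U. Bunke and M. Olbrich, \emph{Selberg zeta and theta functions}, Akademie-Verlag, Berlin, 1995.

\bibitem{CF99} T. Chinburg and E. Friedman, \emph{An embedding theorem for quaternion algebras}, J. London Math. Soc. \textbf{60} (1999), 33--44.

\bibitem{DKV84} P. Deligne, D. Kazhdan and M.-F. Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 33--117.

\bibitem{Dwork60} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem{Fried86} D. Fried, \emph{The zeta functions of Ruelle and Selberg. I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 491--517.

\bibitem{FH91} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Springer, 1991.

\bibitem{GR70} H. Garland and M. S. Raghunathan, \emph{Fundamental domains for lattices in ($\bbR$-)rank $1$ semisimple Lie groups}, Ann. of Math. \textbf{92} (1970), 279--326.

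\bibitem{GP10} Y. Gon and J. Park, \emph{The zeta functions of Ruelle and Selberg for hyperbolic manifolds with cusps}, Math. Ann. \textbf{346} (2010), 719--767.

\bibitem{Huber59} H. Huber, \emph{Zur analytischen Theorie hyperbolischer Raumformen und Bewegungsgruppen}, Math. Ann. \textbf{138} (1959), 1--26.

\bibitem{Kelmer14} D. Kelmer, \emph{A refinement of strong multiplicity one for spectra of hyperbolic manifolds}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5925--5961.

\bibitem{Kelmer15} D. Kelmer, \emph{On distribution of poles of Eisenstein series and the length spectrum of hyperbolic manifolds}, Int. Math. Res. Not. (2015), 12319--12344; arXiv:1402.4780.

\bibitem{LL79} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem{Marden74} A. Marden, \emph{The geometry of finitely generated Kleinian groups}, Ann. of Math. \textbf{99} (1974), 383--462.

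\bibitem{Muller92} W. M\"uller, \emph{Spectral geometry and scattering theory for certain complete surfaces of finite volume}, Invent. Math. \textbf{109} (1992), 265--305.

\bibitem{Park10} J. Park, \emph{Ruelle zeta function and prime geodesic theorem for hyperbolic manifolds with cusps}, in: Casimir force, Casimir operators and the Riemann hypothesis, de Gruyter, Berlin, 2010, 89--104.

\bibitem{Rag72} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Ritt29} J. F. Ritt, \emph{On the zeros of exponential polynomials}, Trans. Amer. Math. Soc. \textbf{31} (1929), 680--686.

\bibitem{Selberg56} A. Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc. \textbf{20} (1956), 47--87.

\bibitem{Selberg90} A. Selberg, \emph{Remarks on the distribution of poles of Eisenstein series}, in: Festschrift in honor of I. I. Piatetski-Shapiro, Part II, Weizmann, Jerusalem, 1990, 251--278.

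\bibitem{Venkov82} A. B. Venkov, \emph{Spectral theory of automorphic functions}, Proc. Steklov Inst. Math. \textbf{153} (1982).

\bibitem{Wang72} H.-C. Wang, \emph{Topics on totally discontinuous groups}, in: Symmetric spaces, Dekker, New York, 1972, 459--487.

\bibitem{Warner79} G. Warner, \emph{Selberg's trace formula for nonuniform lattices: the $\bbR$-rank one case}, Adv. in Math. Suppl. Stud. \textbf{6} (1979), 1--142.

\bibitem{Wolpert79} S. Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. \textbf{109} (1979), 323--351.

\end{thebibliography}

\end{document}
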